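\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pas}{\partial_s}
\newcommand{\pat}{\partial_t}
\newcommand{\E}{\mathcal E}
\newcommand{\Pe}{\mathcal P_\eps}
\newcommand{\De}{\mathcal D_\eps}
\newcommand{\Hr}{\mathcal H}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\title[De Giorgi's approximation of the network flow]{De Giorgi's approximation of the network flow\\ before and after a topological change}
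\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the gradient flows of length plus a vanishing curvature energy of any order converge to the motion by curvature of planar networks, whichever admissible conditions are imposed at the junctions. For suitable conditions the approximating flows exist for all time, and the convergence continues after a curve collapses at nonzero speed. The limit then has a persistent quadruple point, so it differs from the classical continuation by triple junctions.
\end{abstract}

\maketitle

\noindent\underline{Keywords}: higher-order geometric flows, network flow, singular perturbations, relative energy, calibrations, topological changes.

\tableofcontents

\section{Introduction}

A geometric flow that develops singularities can be continued by approximating it with flows that do not. For the motion by mean curvature, De Giorgi \cite{DG} proposed to add to the area a small multiple of an energy of high order. Three questions arise. Do the perturbed flows exist for all time? Do they converge to the classical flow while the latter is smooth? What do they converge to afterwards?

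For closed submanifolds the first two questions have positive answers \cite{Ma,EM,BMN}. This paper addresses all three for planar networks, where singularities occur even with bounded curvature, because a curve can shrink to a point and make two junctions collide. We consider the energies
\begin{equation}\label{eq:energy}
\E_\eps(\gamma)\coloneqq\ell(\gamma)+\Pe(\gamma),\qquad \Pe(\gamma)\coloneqq\eps^{2m-2}\int_\gamma|\pas^m\gamma|^2\,ds,\qquad m\ge2,
\end{equation}
where $\ell$ is the length, and call their $L^2$-gradient flows \emph{$\eps$-flows}. Benatti and Pluda \cite{BP} constructed these flows for a large class of admissible boundary conditions. They showed that the maximal time $T_\eps$ is infinite unless a curve collapses or a junction degenerates. The case $m=2$ is the elastic flow. Setting $\eps=0$ formally gives the motion by curvature of networks, or \emph{network flow} \cite{BR,MNPS}.

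The limit is singular at the junctions. The network flow requires angles of $120$ degrees. An $\eps$-flow may leave the angles free, or prescribe other angles together with curvatures and their derivatives. Boundary layers then form, and in general there is no uniform bound on the curvature. Our first result says that the limit does not see any of these choices. We measure the error between an $\eps$-flow $\gamma_\eps$ and a network flow $\Gamma_t$ by
\[
\De(t)\coloneqq\|\gamma_\eps(t)-\Gamma_t\|_{H^1}^2+\Pe(\gamma_\eps(t)),
\]
where all curves are parametrized with constant speed on $[0,1]$.

\begin{theorem}\label{thm:smooth}
Let $m\ge2$ and let $(\Gamma_t)_{t\in[0,T]}$ be a smooth flow of regular networks. There are $c,C>0$, depending only on $m$ and on this flow, such that every $\eps$-flow with $\eps+\De(0)\le c$, subject to any admissible boundary conditions, satisfies
\begin{equation}\label{eq:rate}
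\De(t)\le C\big(\De(0)+\eps\big)\qquad\text{for } t\in[0,T]\cap[0,T_\eps).
\end{equation}
Moreover:
\begin{enumerate}
\item if the conditions preserve the angles at the junctions, then $T_\eps>T$;
\item for the natural conditions, $\eps$ can be replaced by $\eps^{2m-2}$ on the right of \eqref{eq:rate}, and $T_\eps>T$ provided that $\De(0)\le c\eps$.
\end{enumerate}
\end{theorem}

The order $\eps$ in \eqref{eq:rate} is optimal (Remark~\ref{rem:sharp}). The approximating curves need not be embedded, nor graphs over the limit.

To go beyond a singularity we need approximations that survive it. The freedom in the boundary conditions provides them.

\begin{theorem}\label{thm:global}
Let $m\ge3$. For every $\eps>0$ there is an admissible set of boundary conditions under which every $\eps$-flow exists for all time. For each smooth regular network $\Gamma_0$ and all small $\eps$, there are initial data satisfying these conditions with $\De(0)\le C\eps$.
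\end{theorem}

Our main result concerns the basic topological change of the network flow, the \emph{Type-0 singularity} \cite{MNP}. Here a curve vanishes with bounded curvature, and its two junctions merge into a point where two curves cross.

\begin{theorem}\label{thm:collapse}
Let $(\Gamma_t)_{t\in[0,T)}$ be a smooth flow of regular networks with a Type-0 singularity at time $T$. Assume that each vanishing curve satisfies
\begin{equation}\label{eq:speed}
\limsup_{t\uparrow T}\frac{\ell(\Gamma^i_t)}{T-t}>0 .
\end{equation}
Continue the flow past $T$ by letting the two curves through each quadruple point move by curvature across one another. Then there is $T'>T$ with the following property.

Let $m\ge2$ and let $\gamma_\eps$ be $\eps$-flows defined on $[0,T']$ with $\De(0)\to0$, for instance those of Theorem~\ref{thm:global}. Then, uniformly on $[0,T']$, each curve $\gamma^i_\eps(t)$ converges to $\Gamma^i_t$ in the Hausdorff distance and $\E_\eps(\gamma_\eps(t))\to\ell(\Gamma_t)$. Moreover, $\De\to0$ locally uniformly in $[0,T']\setminus\{T\}$.
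\end{theorem}

The classical continuation \cite{INS,LMPS} splits each quadruple point at once into two triple junctions. De Giorgi's scheme therefore selects a different solution, and this solution depends neither on $m$ nor on the boundary conditions. The collapsed curve stays collapsed and transmits a tension of size $1-\mu(t)<1$. If $w$ is the speed at which the curve vanished, we find
\[
\mu(t)=\frac{3w}{2\sqrt\pi}\sqrt{t-T}+O\big((t-T)^{3/4}\big).
\]
Theorem~\ref{thm:collapse} is deduced from Theorem~\ref{thm:general}, which allows finitely many singular times. That theorem also covers the disappearance of a triangular region when the resulting network is sufficiently regular (Corollary~\ref{cor:triangle}).

The proofs use no uniform estimate for the curvature of $\gamma_\eps$. We attach a vector field to each edge of the underlying graph, including the collapsed ones, and we estimate the difference between $\E_\eps$ and the circulation of these fields. The fields are exactly balanced near each junction, so the velocity of the junctions of $\gamma_\eps$ never appears. We test the equation only with variations that translate an $\eps$-neighborhood of each junction. These are admissible for every set of boundary conditions, however short the curves are.

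After a singular time $T$, the Gronwall coefficient in this estimate is of order $1/(t-T)$ and is not integrable. We therefore prove two separate bounds. A field frozen in time shows that the error is at most $(t-T)^\alpha$ in the limit $\eps\to0$. A scale-invariant construction shows that errors are amplified at most like $(t-T)^{\alpha'}$, where $\alpha'$ is governed by the growth of $\mu$. If $\alpha'<\alpha$, the error vanishes. For the collapse of a curve we obtain $\alpha=5/6$, while $\alpha'$ is arbitrarily close to $1/2$.

We do not identify the limit after an arbitrary singularity. In particular, we leave open collapses at zero speed, the disappearance of general regions, and the reopening of a collapsed curve. For $m=2$, the existence of the $\eps$-flows beyond the singular time is a hypothesis of Theorem~\ref{thm:collapse}.

\subsection{Comparison with earlier work}
Mantegazza \cite{Ma} and Eminenti and Mantegazza \cite{EM} proved that perturbations of sufficiently high order prevent singularities of closed submanifolds. Bellettini, Mantegazza and Novaga \cite{BMN} proved convergence up to the first singular time. The closest result to ours is due to Bellettini, Lorenzini, Novaga and Scala \cite{BLNS}. They treat one curve with fixed endpoints and $m=2$, before the first singularity. They obtain smooth convergence from uniform curvature estimates, and they point out that they cannot control the boundary terms when the endpoints move. Our notion of convergence is weaker, as boundary layers require. To our knowledge, no convergence result was available in the presence of a junction. For fixed $\eps$, the long-time results for networks in \cite{DLP,GaMP,BP} are conditional on non-degeneracy.

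The relative energy method for moving curves appears in the work of Jerrard and Smets \cite{JS}. Its form for the network flow, and the notion of a gradient flow calibration, are due to Fischer, Hensel, Laux and Simon \cite{FHLS}. The completion of the square in Proposition~\ref{prop:gronwall} follows their argument. The method was applied to Allen--Cahn approximations in \cite{FLS,FM}, and it was carried past the extinction of a circular interface in \cite{FHMM}. What we add is the treatment of higher-order energies with arbitrary junction conditions, calibrations for collapsed edges with scale-invariant bounds, and the comparison of exponents at a singular time.

\section{Networks and their flows}

\subsection{Networks}
We fix a finite connected graph $G$ in which no edge joins a vertex to itself. Its vertices have degree one (\emph{endpoints}) or three (\emph{junctions}). Each edge $i$ is oriented and identified with $[0,1]$. A \emph{network} is a continuous map $\gamma:G\to\R^2$ whose restrictions $\gamma^i$ to the edges are regular $C^1$ curves or constants. In the latter case we call $\gamma^i$ \emph{collapsed}. The images of the endpoints are fixed throughout. Norms of networks refer to the constant speed parametrization.

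Let $J$ be the counterclockwise rotation by $\pi/2$, and put $X\wedge Y\coloneqq\ip{JX,Y}$. We write $\tau=\pas\gamma$, $\nu=J\tau$ and $\pas\tau=k\nu$. A family of numbers or vectors indexed by the edges is \emph{balanced} at a junction $v$ if its sum over the edges entering $v$ equals its sum over those leaving $v$.

Given a network $\Gamma$, we set $d_i\coloneqq\dist(\cdot,\Gamma^i)$ and
\[
\Delta(\gamma,\Gamma)\coloneqq\max\Big\{\max_i\max_{\gamma^i}d_i,\ \max_{v\text{ vertex}}|\gamma(v)-\Gamma(v)|\Big\}.
\]
Then $\Delta(\gamma,\Gamma')\le\Delta(\gamma,\Gamma)+\|\Gamma-\Gamma'\|_\infty$. Suppose that each $\Gamma^i$ is a simple arc or a point. Then $\Delta(\gamma_n,\Gamma)\to0$ implies $\gamma^i_n\to\Gamma^i$ in the Hausdorff distance, since any limit is a connected subset of $\Gamma^i$ containing its ends.

\subsection{The higher-order flows}
The boundary conditions always include fixed endpoints and concurrency at the junctions. An \emph{admissible} set of conditions in the sense of \cite{BP} may contain further Dirichlet conditions on $\pas\gamma,\dots,\pas^{m-1}\gamma$ at the vertices. It is completed by the Neumann conditions that cancel the boundary terms in the first variation. The conditions are \emph{natural} if there is no further Dirichlet condition. They may depend on $\eps$ in any way.

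A variation $\varphi:G\to\R^2$, continuous and smooth on each edge, is \emph{admissible} if it vanishes at the endpoints and satisfies the linearized Dirichlet conditions. The second requirement is empty for the natural conditions. For any conditions, it holds if $\varphi$ is constant near each vertex.

A network is \emph{non-degenerate} if no curve is collapsed and the three tangents at each junction span $\R^2$. Since $\E_\eps(\gamma)=\eps\,\E_1(\gamma/\eps)$, the results of \cite{BP} apply to every $\eps$ by scaling. We use their Theorems 1.1 and 1.2 and their first variation formula in the following form.

\begin{theorem}[Benatti--Pluda]\label{thm:BP}
A smooth non-degenerate network satisfying an admissible set of conditions is the initial datum of an $\eps$-flow, unique up to reparametrization, on a maximal interval $[0,T_\eps)$. The flow is smooth for $t>0$ and continuous in $C^{2m-1}$ at $t=0$. Its normal velocity $V$ satisfies
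\begin{equation}\label{eq:gradient}
\frac{d}{dt}\E_\eps(\gamma)=-\int_\gamma V^2\,ds,\qquad \delta_\varphi\E_\eps(\gamma)=-\int_\gamma V\ip{\nu,\varphi}\,ds
\end{equation}
for every admissible variation $\varphi$. If $T_\eps<\infty$, then along a sequence $t\to T_\eps$ either the length of a curve tends to zero or the three tangents at a junction become parallel.
\end{theorem}

\subsection{The limit flow}

\begin{definition}[Weakly regular network]\label{def:weakly}
A network $\Gamma$ is \emph{weakly regular} if it induces an embedding of the graph obtained by contracting the collapsed edges, no non-collapsed curve is closed, and the image $q$ of each vertex is of one of the following types.
\begin{itemize}
\item An \emph{endpoint}: $\Gamma^{-1}(q)$ is an endpoint of $G$.
\item A \emph{triple point}: three curves leave $q$ at $120$ degrees, and $\Gamma^{-1}(q)$ is a junction or a triangle of collapsed edges.
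\item A \emph{crossing}: $\Gamma^{-1}(q)$ is a single collapsed edge. The curves attached to one of its ends leave $q$ with unit tangents $u_1,u_2$, those attached to the other end leave with $-u_1,-u_2$, and $0<|u_1+u_2|\le1$.
\end{itemize}
We call these points \emph{nodes}. The \emph{slack} of a crossing is $\mu\coloneqq1-|u_1+u_2|$. The network is \emph{regular} if no curve is collapsed.
\end{definition}

The slack vanishes exactly when $u_1$ and $u_2$ form an angle of $120$ degrees.

Fix a node $q$. To each edge $i$ with $q\in\Gamma^i$ we assign a \emph{tension} $c_i\in\R^2$, so that $(c_i)$ is balanced at all junctions in $\Gamma^{-1}(q)$. For a non-collapsed curve, $c_i$ is its unit tangent at $q$. For the collapsed edge of a crossing, $c_i=\pm(u_1+u_2)$. For the side of a collapsed triangle joining the curves with outgoing tangents $u_a$ and $u_b$, we take $c_i=\pm(u_a-u_b)/3$, which has length $1/\sqrt3$.

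For each non-collapsed curve $j$ at $q$, we also fix real numbers $a_{ij}$, balanced with respect to $i$ at the same junctions, with
\begin{equation}\label{eq:aij}
a_{jj}=1,\qquad |a_{ij}|\le\tfrac23\quad\text{for }i\ne j .
\end{equation}
At a triple point, take $a_{ij}=\ip{c_i,c_j}$. At a crossing, let a unit flux along $j$ split equally among the other three non-collapsed curves. These numbers do not change as the network moves.

A \emph{smooth flow} is a family of weakly regular networks with a fixed set of collapsed edges and positive slacks, whose other curves are smooth in space and time and have normal velocity $k$. At a crossing we require opposite curves to join smoothly. The tangents are balanced at each node other than an endpoint, so $\frac d{dt}\ell(\Gamma_t)=-\int_{\Gamma_t}k^2\,ds$. For regular networks this is the usual network flow.

\begin{definition}[Type-0 singularity]
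A smooth flow of regular networks on $[0,T)$ has a \emph{Type-0 singularity} at $T$ if its curvature is bounded and, as $t\uparrow T$, it converges in $C^1$ to a weakly regular network that has a crossing and no collapsed triangle.
\end{definition}

We refer to \cite{MNP,MNPS} for the role of these singularities in the network flow.

\section{Calibrations}\label{sec:calibrations}

In this section and the next, $(\Gamma_t)_{t\in I}$ is a smooth flow on a compact interval. It takes values in a $C^1$-compact family $\mathcal K$ of weakly regular networks with the same collapsed edges. Networks in $\mathcal K$ may have zero slack. The constants $c,C$ depend only on $\mathcal K$ and $m$.

\subsection{Admissible scales}
By compactness, on each non-collapsed curve the arclength distance is at most $C$ times the Euclidean distance. There are also $R,c_0\in(0,1]$ such that each node has distance at least $10R$ from the other nodes and from the curves not containing it, and
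\begin{equation}\label{eq:transversal}
d_i(x)+d_j(x)\ge c_0\min\{R,\dist(x,\Gamma^i\cap\Gamma^j)\}
\end{equation}
for distinct non-collapsed curves. We set $\rho\coloneqq c_0R/4$.

\begin{definition}
A number $r\in(0,\rho]$ is an \emph{admissible scale} on $I$ if, for all $t\in I$ and at each crossing,
\begin{equation}\label{eq:scale}
\|\pas^lk\|_\infty\le r^{-1-l}\quad(0\le l\le m+8),\qquad r^2\big(\|\pas k\|_\infty+\|k\|_\infty^2\big)\le\sqrt\mu .
\end{equation}
If there are no crossings, only the first condition is required.
\end{definition}

Sup norms of the curvature always refer to $\Gamma_t$. We also define
\[
\beta(t)\coloneqq\max_{\text{crossings}}\frac{\max\{\dot\mu,0\}}{\min\{\mu,1/4\}},
\]
with $\beta=0$ if there are no crossings.

\subsection{Construction of the fields}
We write $\nabla\xi\,X$ for the derivative of $\xi$ in the direction $X$, and $\curl\xi=\partial_1\xi_2-\partial_2\xi_1$.

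\begin{proposition}\label{prop:calibration}
Let $r$ be an admissible scale on $I$. There are a smooth vector field $B$ on $I\times\R^2$ and, for each edge $i$, a $C^1$ vector field $\xi^i$ on $\{(t,x):d_i<\rho\}$ with the following properties. Here $D_t\coloneqq\pat+B\cdot\nabla$, the unit vector $\tau$ is arbitrary, and
\[
e^i\coloneqq1-\ip{\xi^i,\tau}=\tfrac12|\tau-\xi^i|^2+\tfrac12\big(1-|\xi^i|^2\big).
\]
\begin{enumerate}
\item $|\nabla^lB|\le Cr^{-1-l}$ for $0\le l\le m$, and $B=0$ at the endpoints.
\item The family $(\xi^i(t,x))$ is balanced at the junction $v$ whenever $|x-\Gamma_t(v)|<\rho$.
\item $\xi^i(t,\cdot)\in C^{1,1}$, with $|\nabla^l\xi^i|\le Cr^{-l}$ for $l\le2$. On $\Gamma^i_t$ we have $\nabla|\xi^i|^2=0$, and $\xi^i$ is the unit tangent, or the tension $c_i$ if the curve is collapsed.
\item $|\tau-\xi^i|^2+\min\{d_i/r,1\}^2\le Ce^i$. If $\Gamma^i$ is collapsed, then also $e^i\ge\min\{1-|c_i|,1/4\}$.
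\item $(\curl\xi^i)^2\le C\|k\|_\infty^2+Cr^{-2}e^i$.
\item $\frac12(\curl\xi^i-\tau\wedge B)^2-\ip{D_t\xi^i,\tau}+\ip{\tau-\xi^i,\nabla B\,\tau}\le(Cr^{-2}+\beta)\,e^i$.
\end{enumerate}
\end{proposition}

\begin{proof}
We rescale parabolically so that $r=1$. Then $R\ge\rho\ge1$, and no constant below depends on how large $R$ and $\rho$ are.

\emph{Step 1: the velocity field.}
The velocity of a node is zero or is determined by the equations $\ip{\dot q,\nu^j}=k^j$. Hence $|\dot q|\le C\|k\|_\infty$. Through the equation of motion, \eqref{eq:scale} also bounds the time derivatives used below.

Extend each non-collapsed curve by a fixed small length beyond its ends, applying a linear extension operator to its graph over the tangent half-line. Let $\pi_j$ be the nearest point projection onto the extended curve $j$, and $z_j$ the signed distance from it. On $\{d_j<c\}$ these maps are smooth, with bounded derivatives of the orders we need.

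We look for $B$ with
\begin{equation}\label{eq:B}
\ip{B,\nu^j}=k^j\ \text{ on }\Gamma^j,\qquad B(q)=\dot q\ \text{ at each node}.
\end{equation}
Away from triple points and crossings, take $(k^j\nu^j)\circ\pi_j$. Near a crossing, solve the two linear equations $\ip{B,\nu\circ\pi}=k\circ\pi$ given by the two smooth curves through it. Near a triple point, with indices modulo $3$, take
\[
B=\dot q+\sum_{j=1}^3(f_j\circ\pi_j)\,z_{j+1}\,(\tau^{j+2}\circ\pi_{j+2}).
\]
The $j$-th summand vanishes on $\Gamma^{j+1}$ and is tangent to $\Gamma^{j+2}$. Along the extended curve $j$, the function $z_{j+1}\ip{\tau^{j+2}\circ\pi_{j+2},\nu^j}$ has a uniformly simple zero at $q$, and $k^j-\ip{\dot q,\nu^j}$ vanishes at $q$. We let $f_j$ be the quotient of the second function by the first.

The conditions \eqref{eq:B} are affine in $B$. A partition of unity at unit scale therefore gives a global field satisfying \eqref{eq:B} and (1), with $\nabla^3B$ and $\nabla^l\pat B$, $l\le2$, bounded as well. By \eqref{eq:B}, the flow of $B$ transports each curve and each node. At a crossing, the tangents rotate with angular velocity $\pas k+\ip{\dot q,\tau}k$. The construction and \eqref{eq:scale} thus give
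\begin{equation}\label{eq:small}
|\nabla B(q)|+|\dot c_i|\le C\big(\|\pas k\|_\infty+\|k\|^2_\infty\big)\le C\sqrt\mu .
\end{equation}

\emph{Step 2: the fields $\xi^i$.}
Fix a smooth nonincreasing $\chi:[0,\infty)\to[0,1]$ with $\chi(u)=1-u$ near $0$ and $\chi=0$ on $[1,\infty)$. Let $\eta>0$ be a small constant, and let $S(x,y)$ be the rotation by the angle $(x-y)\wedge B(y)$. For a non-collapsed curve $j$ with ends $q,q'$, set
\[
Y^j(x)\coloneqq S(x,\pi_jx)\,\tau^j(\pi_jx),\qquad
h_j(x)\coloneqq\chi\Big(\frac{z_j^2}{\eta^2}\big(1+|x-q|^{-2}+|x-q'|^{-2}\big)\Big).
\]
We put $h_j=0$ where $\pi_jx$ is undefined or does not belong to $\Gamma^j$. Let $\varrho$ be the minimum of $1$ and the distance from the nodes. Away from the nodes, $h_j$ is smooth and $d_j=|z_j|\le\eta\varrho$ on its support. By \eqref{eq:transversal}, these supports meet only at the nodes if $\eta$ is small.

On the ball $B_R(q)$ around a node $q\in\Gamma^i$, define
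\begin{equation}\label{eq:xi}
\omega\coloneqq\chi\Big(\frac{|x-q|^2}{\eta^2}\Big),\qquad Z^i\coloneqq\omega\,S(x,q)\,c_i,\qquad
\xi^i\coloneqq Z^i+\sum_ja_{ij}\,h_j\,(Y^j-Z^j),
\end{equation}
where $j$ runs over the non-collapsed curves at $q$. On the rest of $\{d_i<\rho\}$, put $\xi^i\coloneqq h_iY^i$ and $\omega\coloneqq0$. By \eqref{eq:transversal} and the choice of $\rho$, the two definitions agree near $\partial B_R(q)\cap\{d_i<\rho\}$. Property (2) holds because $(c_i)$ and $(a_{ij})$ are balanced.

Since $k^j=\tau^j\wedge B$, we have $\nabla Y^jX=(X\wedge B)J\tau^j$ on $\Gamma^j$. Hence
\begin{equation}\label{eq:contact}
|Y^j-S(x,q)c_j|\le C|x-q|^2
\end{equation}
near $q$, with $C$ independent of $\eta$. Thus the smooth field $Y^j-Z^j$ vanishes at $q(t)$ together with its gradient, for every $t$. The same is true of $D_t(Y^j-Z^j)$, because $B(q)=\dot q$.

The functions $z_j$ and $x-q$ and their $D_t$-derivatives are smooth and vanish at $q$. It follows that $|\nabla^lh_j|+|\nabla^lD_th_j|\le C\varrho^{-l}$ for $l\le2$. Therefore $\xi^i$ is $C^1$ in space and time, and both $\xi^i$ and $D_t\xi^i$ are bounded in $C^{1,1}$ in space. Furthermore,
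\begin{equation}\label{eq:node}
\xi^i=S(x,q)c_i+F^i,\qquad |F^i|+|D_tF^i|\le C|x-q|^2 .
\end{equation}
On $\Gamma^i$ minus its ends, $1-h_i$ vanishes together with its gradient. We conclude that $\xi^i$ has the values stated in (3), and that
\begin{equation}\label{eq:jet}
\nabla\xi^iX=(X\wedge B)J\xi^i,\qquad \curl\xi^i=\xi^i\wedge B\qquad\text{on }\Gamma^i .
\end{equation}
This proves (3).

\emph{Step 3: the length of $\xi^i$.}
We have $1-\omega\ge c\min\{|x-q|^2/\eta^2,1\}$. By \eqref{eq:contact}, we can fix $\eta$ so small that
\[
|Y^j-Z^j|\le1-\omega+\omega|Y^j-S(x,q)c_j|\le\tfrac98(1-\omega).
\]
Where $h_i=0$, and everywhere if $\Gamma^i$ is collapsed, \eqref{eq:aij} and \eqref{eq:xi} give
\[
1-|\xi^i|\ge\omega(1-|c_i|)+\tfrac14(1-\omega)\ge c\min\{d_i,1\}^2 .
\]
Where $h_i>0$, we have $\xi^i=h_iY^i+(1-h_i)Z^i$, so
\[
1-|\xi^i|\ge(1-h_i)(1-\omega)\ge c\,\frac{d_i^2}{\varrho^2}\,\varrho^2=c\,d_i^2 .
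\]
Since $e^i\ge1-|\xi^i|\ge0$, property (4) follows. By \eqref{eq:jet}, on $\Gamma^i$ the function $\curl\xi^i$ equals $k^i$ or $c_i\wedge\dot q$. It is bounded and Lipschitz, so (4) implies (5).

\emph{Step 4: proof of (6).}
We drop the index $i$ and write $d=\min\{d_i,1\}$. By \eqref{eq:jet}, $|\curl\xi-\tau\wedge B|\le C(d+|\tau-\xi|)$. The first term in (6) is therefore at most $Ce$. The sum of the other two is
\begin{equation}\label{eq:three}
-\tfrac12D_t|\xi|^2+\ip{\tau-\xi,\nabla B\,\xi-D_t\xi}+\ip{\tau-\xi,\nabla B(\tau-\xi)},
\end{equation}
and its last term is at most $Ce$.

Suppose that the curve is not collapsed. On it, $|\xi|^2=1$ and $\nabla|\xi|^2=0$ at all times. Since $D_t$ is tangent to the moving curve, the $C^{1,1}$ function $D_t|\xi|^2$ vanishes there together with its gradient. Hence it is $O(d^2)$. The unit tangent of a curve transported by $B$ satisfies $D_t\xi=\nabla B\,\xi-\ip{\xi,\nabla B\,\xi}\xi$. The second term in \eqref{eq:three} thus equals
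\[
\ip{\xi,\nabla B\,\xi}\ip{\tau-\xi,\xi}+O(d\,|\tau-\xi|).
\]
Finally, $\ip{\tau-\xi,\xi}=1-|\xi|^2-e\in[-e,e]$. So \eqref{eq:three} is at most $Ce$.

For a side of a collapsed triangle, $e\ge1/4$ and \eqref{eq:three} is bounded. For the collapsed edge of a crossing, \eqref{eq:node} and \eqref{eq:small} give
\[
-\tfrac12D_t|\xi|^2=(1-\mu)\dot\mu+O(d^2),\qquad|\nabla B\,\xi-D_t\xi|\le C(\sqrt\mu+d).
\]
Since $e\ge\min\{\mu,1/4\}$, the expression \eqref{eq:three} is at most $(C+\beta)e$.
\end{proof}

We call $(\xi^i)$ a \emph{calibration at scale $r$}.

\begin{corollary}[Change of scale]\label{cor:scale}
Let $(\xi^i)$ and $(\tilde\xi^i)$ be calibrations of the same network $\Gamma_t$ at scales $r\le\tilde r$. Then $\tilde e^i\le Ce^i$, with $C$ independent of $r$ and $\tilde r$.
\end{corollary}

\begin{proof}
Put $d=\min\{d_i/r,1\}$. By (3), $|\xi^i-\tilde\xi^i|\le Cd$ and $\big||\xi^i|^2-|\tilde\xi^i|^2\big|\le Cd^2$. Hence $\tilde e^i\le2e^i+Cd^2$, and we conclude by (4).
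\end{proof}

\section{The relative energy}

Fix a calibration at scale $r$. For a network with $\Delta(\gamma,\Gamma_t)<\rho$, define
\[
\Hr(\gamma)\coloneqq\E_\eps(\gamma)-\sum_i\int_{\gamma^i}\ip{\xi^i,\tau}\,ds=\Pe(\gamma)+\sum_i\int_{\gamma^i}e^i\,ds\ \ge0 .
\]
From now on $\tau$ is the tangent of $\gamma$, and we omit the edge index inside integrals. The functional $\Hr-\Pe$ is continuous in $H^1$ and vanishes at $\Gamma_t$. If $\Gamma^i_t$ is not collapsed, then $\ell(\gamma^i)\ge10R-2\rho>\rho$.

\subsection{Coercivity}

\begin{lemma}\label{lem:coercive}
Let $\Delta(\gamma,\Gamma_t)<\rho$ and $\mathcal D\coloneqq\|\gamma-\Gamma_t\|_{H^1}^2+\Pe(\gamma)$.
\begin{enumerate}
\item $\Delta(\gamma,\Gamma_t)\le C\Hr^{1/3}$, with $C$ independent of $r$.
\item If $\Hr\le1/C'$, then $\mathcal D\le C'\Hr$.
\item If $\Gamma_t$ is regular and $\mathcal D\le1/C'$, then $\Hr\le C'\mathcal D$.
\end{enumerate}
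Here $C'$ also depends on $r$ and on a positive lower bound for the slacks.
\end{lemma}

\begin{proof}
(1) Let $M_i=\max_{\gamma^i}d_i<\rho$. We have $d_i^2\le Ce^i$, and $d_i$ is $1$-Lipschitz. Hence
\[
M_i^2\min\{M_i,\ell(\gamma^i)\}\le C\Hr .
\]
If $\Gamma^i$ is not collapsed, this gives $M_i\le C\Hr^{1/3}$. If it is collapsed, then $\operatorname{diam}\gamma^i\le\min\{2M_i,\ell(\gamma^i)\}\le C\Hr^{1/3}$. So for a junction $v$, the point $\gamma(v)$ lies within $C\Hr^{1/3}$ of every non-collapsed curve at the node $\Gamma_t(v)$. We conclude by \eqref{eq:transversal}.

(2) If $\Gamma^i$ is collapsed, then $\ell(\gamma^i)\le C'\Hr$ by Proposition~\ref{prop:calibration}(4). Otherwise, by (1), we can write $\gamma^i(s)=\Gamma^i(y(s))+z(s)\nu^i(y(s))$, where $y$ is arclength on the extended curve. Then
\[
|y'-1|+|z'|+|z|\le C'(|\tau-\xi^i|+d_i)\le C'\sqrt{e^i}.
\]
Integrating $y'$ shows that $\ell(\gamma^i)$ is bounded, and the Sobolev inequality gives $\|z\|_\infty\le C'\sqrt\Hr$. By transversality, each vertex of $\gamma$ lies within $C'\sqrt\Hr$ of its node. Therefore
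\[
|y(s)-s|+|\ell(\gamma^i)-\ell(\Gamma^i)|\le C'\sqrt\Hr .
\]
At equal values of the constant speed parameter, the two curves thus differ by at most $C'\sqrt\Hr$, and their derivatives by at most $C'(\sqrt{e^i}+\sqrt\Hr)$.

(3) By Proposition~\ref{prop:calibration}(3), $e^i\le C'(|\tau-\tau_\Gamma|^2+|\gamma-\Gamma_t|^2)$ at equal parameter values.
\end{proof}

Set $n\coloneqq m-1$ and $Q\coloneqq\sum_{j=1}^n|\eps^j\pas^j\tau|^{2n/j}$. On the unit interval, the Gagliardo--Nirenberg inequality \cite{Ni} reads
\[
\|u^{(j)}\|_{L^{2n/j}}\le C\|u^{(n)}\|_{L^2}^{j/n}\|u\|_\infty^{1-j/n}+C\|u\|_\infty .
\]
We apply it to $\tau$ and rescale, obtaining
\begin{equation}\label{eq:GN}
\int_{\gamma^i}Q\,ds\le C\Pe(\gamma^i)+C\eps^{2n}\ell(\gamma^i)^{1-2n}.
\end{equation}
In the rest of this section $\eps\le r/4$. The constant $C_r$ may depend on $r$ and on an upper bound for $\ell(\gamma)$.

\begin{lemma}\label{lem:sup}
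If $\Gamma_t$ is regular and $\Delta(\gamma,\Gamma_t)<\rho$, then $\max_{\gamma^i}|\tau-\xi^i|^3\le C_r(\Hr/\eps+\eps)$.
\end{lemma}

\begin{proof}
The function $g=\tau-\xi^i\circ\gamma^i$ satisfies $|g|\le2$ and $|\eps\pas g|^{2n}\le C_r(Q+\eps^{2n})$. By Young's inequality,
\[
\big|\pas|g|^3\big|\le3|g|^2|\pas g|\le C_r\eps^{-1}\big(|g|^2+Q+\eps^{2n}\big).
\]
We integrate and use \eqref{eq:GN}, together with $\int|g|^2\,ds\le2\Hr$ and $\ell(\gamma^i)>\rho$.
\end{proof}

\subsection{Variations near the junctions}
The field $B\circ\gamma$ is in general not an admissible variation. The next lemma bounds the cost of correcting it.

\begin{lemma}\label{lem:variation}
Let $\gamma$ be an $\eps$-flow at a positive time $t$, with $\Delta(\gamma,\Gamma_t)<\rho$. Put $b\coloneqq\ip{B,\nu}=\tau\wedge B$. Then
\begin{equation}\label{eq:variation}
\Big|\int_\gamma Vb+\ip{\tau,\nabla B\,\tau}\,ds\Big|\le\frac12\int_\gamma(V-b)^2\,ds+\frac C{r^2}\Pe(\gamma)+C_r\eps .
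\end{equation}
If the conditions are natural and $\Gamma_t$ is regular, the last term can be replaced by $C_r\eps^{2m-2}$.
\end{lemma}

\begin{proof}
We rescale so that $r=1$. Call a curve of $\gamma$ \emph{short} if its length is at most $4\eps$. No curve that reaches an endpoint is short. Group the vertices into classes connected by short curves. In each class choose a vertex $v$, and assign to the class the vector $B_*=B(\gamma(v))$.

On a short curve, let $\varphi$ be the vector of its class. On the other curves let $\varphi=B\circ\gamma$, except at arclength distance $s\le2\eps$ from an end, where we set
\[
\varphi=B_*+\zeta(s/\eps)\,(B\circ\gamma-B_*).
\]
Here $B_*$ belongs to the class of that end, and $\zeta$ is smooth with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. The variation $\varphi$ is constant near each vertex and zero at the endpoints, so it is admissible.

Let $N$ be the union of the short curves and of these terminal arcs. Its length is at most $C\eps$. On $N$ we have $|B\circ\gamma-B_*|\le C\eps$, hence $|\varphi-B\circ\gamma|\le C\eps$ and $|\pas\varphi|\le C$. By \eqref{eq:gradient},
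\[
\int_\gamma V\ip{\nu,\varphi}+\ip{\tau,\pas\varphi}\,ds=-\delta_\varphi\Pe .
\]
The left side of \eqref{eq:variation} is therefore at most
\[
|\delta_\varphi\Pe|+C\eps+C\eps\int_N|V|\,ds\le|\delta_\varphi\Pe|+C\eps+\frac12\int_\gamma(V-b)^2\,ds .
\]

Short curves are translated, so they do not contribute to $\delta_\varphi\Pe$. On the other curves put $A\coloneqq Q^{1/2n}+\eps+\mathbf 1_N$, so that $|\eps^j\pas^j\tau|\le A^j$ for $j\le n$. The derivative $\pas^{l+1}(B\circ\gamma)$ is a sum of terms
\[
\nabla^{p+1}B\,[\pas^{j_0}\tau,\dots,\pas^{j_p}\tau],\qquad p+j_0+\dots+j_p=l .
\]
Hence $|\eps^l\pas^{l+1}\varphi|\le CA^l$ for $0\le l\le n$. We also have
\[
\delta_\varphi\tau=\pas\varphi-\ip{\tau,\pas\varphi}\tau,\qquad\delta_\varphi\pas^j\tau=\pas\delta_\varphi\pas^{j-1}\tau-\ip{\tau,\pas\varphi}\pas^j\tau .
\]
By induction, each term of $\delta_\varphi\pas^n\tau$ is a product of one factor $\pas^{l+1}\varphi$ and derivatives of $\tau$ of total order $n-l$. So $|\eps^n\delta_\varphi\pas^n\tau|\le CA^n$. Using $\delta_\varphi(ds)=\ip{\tau,\pas\varphi}ds$ and \eqref{eq:GN}, we get
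\[
|\delta_\varphi\Pe|\le C\sum_{\ell(\gamma^i)>4\eps}\int_{\gamma^i}A^{2n}\,ds\le C\big(\Pe+\eps+\eps^{2n}\ell(\gamma)\big).
\]
Scaling back proves \eqref{eq:variation}.

For the natural conditions, take $\varphi=B\circ\gamma$ and $N=\emptyset$. If $\Gamma_t$ is regular, all curves have length at least $\rho$, so the last term in \eqref{eq:GN} is $O(\eps^{2n})$.
\end{proof}

\subsection{The stability estimate}

\begin{proposition}\label{prop:gronwall}
As long as an $\eps$-flow satisfies $\Delta(\gamma_\eps(t),\Gamma_t)<\rho$, we have
\begin{equation}\label{eq:gronwall}
\frac d{dt}\Hr\le\Big(\frac C{r^2}+\beta\Big)\Hr+C_r\eps .
\end{equation}
If the conditions are natural and $\Gamma_t$ is regular, the last term can be replaced by $C_r\eps^{2m-2}$.
\end{proposition}

\begin{proof}
For every vector $X$ we have
\begin{equation}\label{eq:curl}
\ip{\nabla\xi\,\tau,X}-\ip{\nabla\xi\,X,\tau}=\ip{X,\nu}\curl\xi .
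\end{equation}
We differentiate $\sum_i\int_0^1\ip{\xi^i(t,\gamma^i),\partial_x\gamma^i}\,dx$ in time and integrate by parts. The boundary terms cancel at the junctions by Proposition~\ref{prop:calibration}(2), and they vanish at the fixed endpoints. With \eqref{eq:gradient} and \eqref{eq:curl}, this gives
\begin{equation}\label{eq:kinematic}
\frac d{dt}\Hr=\int_\gamma-V^2+V\curl\xi-\ip{\pat\xi,\tau}\,ds .
\end{equation}
For the same reasons,
\[
0=\int_\gamma\pas\ip{\xi,B}\,ds=\int_\gamma\ip{\nabla\xi\,B,\tau}+b\curl\xi+\ip{\xi,\nabla B\,\tau}\,ds .
\]
Let $\mathcal R$ be the integral on the left of \eqref{eq:variation}. Combining the last two identities, we obtain
\[
\frac d{dt}\Hr+\mathcal R=\int_\gamma-(V-b)(V-\curl\xi)-\ip{D_t\xi,\tau}+\ip{\tau-\xi,\nabla B\,\tau}\,ds .
\]
The first term of the integrand is at most $-\frac12(V-b)^2+\frac12(\curl\xi-b)^2$. The claim now follows from Proposition~\ref{prop:calibration}(6) and Lemma~\ref{lem:variation}.
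\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Take $\mathcal K=\{\Gamma_t:t\in[0,T]\}$ and fix an admissible scale on $[0,T]$. The length of $\gamma_\eps(t)$ is bounded by the initial energy. By Lemma~\ref{lem:coercive}(3) and Proposition~\ref{prop:gronwall},
\[
\Hr(\gamma_\eps(t))\le C(\De(0)+\eps)
\]
as long as the flow exists and $\Delta<\rho$. If $c$ is small, Lemma~\ref{lem:coercive}(1) gives $\Delta\le\rho/2$ on that interval. By continuity, the bound holds on all of $[0,T]\cap[0,T_\eps)$. Lemma~\ref{lem:coercive}(2) gives \eqref{eq:rate}, and in the same way its improvement for the natural conditions.

All lengths stay above $\rho$. If the angles are preserved, no junction can degenerate, and $T_\eps>T$ by Theorem~\ref{thm:BP}. For the natural conditions with $\De(0)\le c\eps$, we have $\Hr\le Cc\eps$. By Lemma~\ref{lem:sup}, the tangents at each junction then stay close to those of $\Gamma_t$ if $c$ is small. So again $T_\eps>T$.
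\end{proof}

\begin{remark}\label{rem:sharp}
Suppose that the conditions prescribe at some junction fixed angles, not all equal to $120$ degrees. Then Lemmas~\ref{lem:coercive}(3) and~\ref{lem:sup} give $\De(t)\ge c\eps$ for all $t$ and all small $\eps$.
\end{remark}

\section{Long-time existence}

For $m\ge3$ the curvature can be prescribed at the boundary. A curve with different curvatures at its two ends cannot collapse with bounded energy.

\begin{proof}[Proof of Theorem~\ref{thm:global}]
We preserve angles of $120$ degrees at the junctions. On each curve we also impose
\begin{equation}\label{eq:rigid}
k(0)=0,\qquad k(1)=1/\eps,\qquad\pas^jk(0)=\pas^jk(1)=0\quad(1\le j\le m-3).
\end{equation}

\emph{Step 1: admissibility.}
Preserved angles and prescribed curvature are among the examples in \cite{BP}. In general, admissibility requires the linearized Dirichlet conditions to be triangular in the quantities $\ip{\delta_\varphi\pas^l\gamma,\nu}$, with unit diagonal and homogeneous polynomial coefficients. By the Frenet equations, $\ip{\delta_\varphi\pas^{j+2}\gamma,\nu}$ equals $\delta_\varphi\pas^jk$ plus a combination of $\ip{\delta_\varphi\tau,\nu}$ and $\delta_\varphi\pas^lk$, $l<j$, with such coefficients. Inverting this triangular system shows that \eqref{eq:rigid} is admissible.

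\emph{Step 2: no degeneration.}
Fix $\eps$. The energy bounds $\ell(\gamma)$ and $\|\pas^{m-1}\tau\|_{L^2}$ uniformly in time. By \eqref{eq:rigid}, the values $|\pas^j\tau(0)|$ with $j\le m-2$ are constant in time. Repeated integration along each curve then bounds $\|\pas^2\tau\|_{L^2}$. Hence
\[
\frac1\eps=|\pas\tau(1)|-|\pas\tau(0)|\le\int_{\gamma^i}|\pas^2\tau|\,ds\le C\sqrt{\ell(\gamma^i)},
\]
with $C$ independent of time. The lengths are bounded from below and the angles are constant. So $T_\eps=\infty$ by Theorem~\ref{thm:BP}.

\emph{Step 3: initial data.}
The Neumann conditions of \cite{BP} consist of homogeneous linear relations among boundary quantities $\ip{\psi^l,\nu}$, $1\le l\le m-1$, and of the balance of a vector $\psi^0$ at each junction. For $0\le l\le m-1$, the quantity $\ip{\psi^l,\nu}$ is a nonzero multiple of $\pas^{2m-3-l}k$ plus terms of lower order. Given the Dirichlet data, we choose $\pas^{m-2}k,\dots,\pas^{2m-4}k$ successively so that $\ip{\psi^l,\nu}=0$ for $l\ge1$. The three normals at a junction span $\R^2$, so we can then choose the values of $\pas^{2m-3}k$ to balance $\psi^0$.

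Thus, for $\eps=1$, there is a smooth model of each vertex that satisfies all the conditions at the origin and ends in the tangent half-lines of $\Gamma_0$ outside the unit ball. We straighten $\Gamma_0$ near each vertex with a cutoff at scale $\eps$, and insert the model scaled by $\eps$. The modification affects arcs of total length $O(\eps)$, on which $\eps^{m-1}|\pas^m\gamma|\le C$. Hence $\De(0)\le C\eps$.
\end{proof}

\begin{remark}
For the natural conditions and any $m\ge2$, Step 3 only has to change derivatives of $\Gamma_0$ of order at least $m$ at the vertices. This can be done by an arbitrarily small perturbation in $H^m$. So there are initial data with $\De(0)\le C\eps^{2m-2}$. For these data, Theorem~\ref{thm:smooth}(2) bounds $\int|\pas^m\gamma_\eps|^2\,ds$ uniformly, and the convergence holds in $C^{m-1}$ up to the junctions.
\end{remark}

\section{Convergence across singular times}

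\begin{definition}[Piecewise smooth flow]\label{def:piecewise}
A family of networks $(\Gamma_t)_{t\in[0,T']}$, continuous in $H^1$, is a \emph{piecewise smooth flow} with singular times $0<T_1<\dots<T_L<T'$ if the following hold.
\begin{enumerate}
\item It is a smooth flow on each component of $[0,T']\setminus\{T_1,\dots,T_L\}$, and its networks are regular on $[0,T_1)$.
\item Each $\Gamma_{T_j}$ is weakly regular, has the same collapsed edges as the networks immediately after it, and is their limit in $C^1$.
\item For each $j$ there is $\alpha\in(0,1)$ such that, as $t\downarrow T_j$,
\begin{equation}\label{eq:smoothing}
\|\pas^lk\|_\infty\le C_l\,(t-T_j)^{(\alpha-1-l)/2}\qquad\text{for all }l\ge0,
\end{equation}
and at each crossing
\begin{equation}\label{eq:growth}
\limsup_{t\downarrow T_j}\,(t-T_j)\frac{\dot\mu}\mu<\alpha .
\end{equation}
\end{enumerate}
\end{definition}

No curvature bound is required as $t\uparrow T_j$. By \eqref{eq:smoothing}, $|\dot\mu|\le C(t-T_j)^{\alpha/2-1}$. So \eqref{eq:growth} is automatic when $\mu(T_j)>0$.

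\begin{theorem}\label{thm:general}
Let $(\Gamma_t)_{t\in[0,T']}$ be a piecewise smooth flow. Let $m\ge2$ and let $\gamma_\eps$ be $\eps$-flows defined on $[0,T']$, subject to any admissible conditions, with $\De(0)\to0$. Then $\De\to0$ locally uniformly away from the singular times, and
\[
\sup_{t\in[0,T']}\Big(\Delta(\gamma_\eps(t),\Gamma_t)+\big|\E_\eps(\gamma_\eps(t))-\ell(\Gamma_t)\big|\Big)\to0 .
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:smooth}, $\De\to0$ locally uniformly on $[0,T_1)$. We argue by induction and assume locally uniform convergence on the interval preceding $T_j$. Translate time so that $T_j=0$. Fix $t^*>0$ in the next interval of smoothness, and let $\mathcal K=\{\Gamma_t:0\le t\le t^*\}$.

By \eqref{eq:growth} and the observation after Definition~\ref{def:piecewise}, there is $\alpha'\in(0,\alpha)$ such that, for small $t>0$,
\begin{equation}\label{eq:beta}
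\beta(t)\le\alpha'/t,\qquad\mu(t)\ge c\,t^{\alpha'} .
\end{equation}
The second inequality holds because the first makes $t^{-\alpha'}\mu$ nonincreasing.

Let $\Lambda\ge2$ be a constant to be chosen, and set $r(t)\coloneqq\sqrt{\Lambda t}$. By \eqref{eq:smoothing}, on $[t,\Lambda t]$ we have
\[
r(t)^{1+l}\|\pas^lk\|_\infty\le C(l,\Lambda)\,t^{\alpha/2},
\]
while $\sqrt\mu\ge ct^{\alpha'/2}$. So there is $t_0=t_0(\Lambda)$ such that $r(t)$ is an admissible scale on $[t,\Lambda t]$ for all $t\le t_0$. Let $\Hr^t$ be the relative energy for the corresponding calibration, frozen at time $t$. When we evaluate $\Hr^t$ on the limit flow, we omit $\Pe$.

\emph{Step 1: a H\"older bound.}
Fix $t\le t_0$ and denote the running time by $\sigma$. We decrease $t_0$ so that $\|\Gamma_\sigma-\Gamma_t\|_\infty<\rho/4$ for $|\sigma|\le t$. Identity \eqref{eq:kinematic} holds for the frozen calibration, with $\pat\xi=0$. By Proposition~\ref{prop:calibration}(5) and \eqref{eq:smoothing},
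\begin{equation}\label{eq:frozen}
\frac d{d\sigma}\Hr^t(\gamma_\eps(\sigma))\le\frac14\int_{\gamma_\eps}(\curl\xi)^2\,ds\le Ct^{\alpha-1}+\frac Ct\,\Hr^t(\gamma_\eps(\sigma))
\end{equation}
as long as $\Delta(\gamma_\eps(\sigma),\Gamma_t)<\rho$. In this step the constants also depend on \eqref{eq:smoothing} and on the bound for the initial energies, but not on $t$ or $\eps$.

The same identity holds along $\Gamma_\sigma$ for $0<\sigma\le t$, with $V=k$. It gives
\[
-\frac d{d\sigma}\Hr^t(\Gamma_\sigma)\le\int_{\Gamma_\sigma}2k^2+\frac14(\curl\xi)^2\,ds\le C\sigma^{\alpha-1}+\frac Ct\,\Hr^t(\Gamma_\sigma).
\]
Since $\Hr^t(\Gamma_t)=0$, integration backwards in time yields $\Hr^t(\Gamma_0)\le Ct^\alpha$. By continuity in $H^1$, the same bound holds, with a larger constant, at some time $\sigma_t\in(-t,0)$ in the preceding interval of smoothness. The induction hypothesis then gives $\Hr^t(\gamma_\eps(\sigma_t))\le Ct^\alpha$ and $\Delta(\gamma_\eps(\sigma_t),\Gamma_t)<\rho$ for small $\eps$.

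We integrate \eqref{eq:frozen} from $\sigma_t$ and apply Lemma~\ref{lem:coercive}(1). For $\eps$ small, depending on $t$, we obtain
\begin{equation}\label{eq:holder}
\Hr^t(\gamma_\eps(\sigma))\le Ct^\alpha,\qquad\Delta(\gamma_\eps(\sigma),\Gamma_t)\le Ct^{\alpha/3}\qquad\text{for }\sigma\in[\sigma_t,t].
\end{equation}
Here we decrease $t_0$ so that $Ct_0^{\alpha/3}<\rho/4$, which by continuity keeps $\Delta<\rho$ on the whole interval. The case $t=t_0$ shows that $\Delta(\gamma_\eps(\sigma),\Gamma_\sigma)<\rho$ on $[0,t_0]$ for all small $\eps$.

\emph{Step 2: the error vanishes.}
Set
\[
H(t)\coloneqq\limsup_{\eps\to0}\Hr^t(\gamma_\eps(t)),
\]
so that $H(t)\le Ct^\alpha$ by \eqref{eq:holder}. Let $\Lambda t\le t_0$, and apply Proposition~\ref{prop:gronwall} on $[t,\Lambda t]$ at scale $r(t)$. By \eqref{eq:beta}, the integral of the coefficient in \eqref{eq:gronwall} is at most $C+\alpha'\log\Lambda$. At time $\Lambda t$ we pass to the larger scale $r(\Lambda t)$ by Corollary~\ref{cor:scale}. Letting $\eps\to0$, we get
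\[
H(\Lambda t)\le C_0\Lambda^{\alpha'}H(t),
\]
where $C_0$ depends only on $\mathcal K$ and $m$. We now choose $\Lambda$ with $C_0\Lambda^{\alpha'-\alpha}\le1/2$. For every $t\le t_0$ and every $p\in\mathbb N$,
\[
H(t)\le(C_0\Lambda^{\alpha'})^pH(\Lambda^{-p}t)\le C\,2^{-p}\,t^\alpha .
\]
Hence $H(t)=0$, and $\De(t)\to0$ by Lemma~\ref{lem:coercive}(2).

\emph{Step 3: conclusion.}
For $0<t\le t_0$, the flow is smooth on $[t,t^*]$ and its slacks are bounded from below there. Fix an admissible scale on this interval. The corresponding relative energy tends to zero at time $t$, because $\De(t)\to0$. As in the proof of Theorem~\ref{thm:smooth}, Proposition~\ref{prop:gronwall} and Lemma~\ref{lem:coercive} give $\De\to0$ uniformly on $[t,t^*]$. This completes the induction.

By \eqref{eq:holder},
\[
\limsup_{\eps\to0}\sup_{\sigma\in[\sigma_t,t]}\Delta(\gamma_\eps(\sigma),\Gamma_\sigma)\le Ct^{\alpha/3}+\sup_{|\sigma|\le t}\|\Gamma_\sigma-\Gamma_t\|_\infty .
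\]
The right side tends to zero with $t$, so $\Delta\to0$ uniformly across each singular time. Finally, the energies are monotone in time. They converge to the continuous function $\ell(\Gamma_t)$ on a dense set containing both ends of $[0,T']$. Hence they converge uniformly.
\end{proof}

\section{Application to topological changes}

\subsection{Restarting the limit flow}
Take a weakly regular network, discard its collapsed curves, and join the opposite curves at each crossing. The result is a finite union of immersed curves and of immersed networks with triple junctions at $120$ degrees. We call it the \emph{joined network}.

\begin{lemma}\label{lem:restart}
Let $\Gamma_0$ be weakly regular, with joined network of class $W^{2-2/p}_p$ for some $p>3$. Then the joined network moves by curvature for a short time, smoothly for $t>0$ and continuously in $C^1$ at $t=0$. It satisfies \eqref{eq:smoothing}, with $T_j=0$, for every $\alpha\in(0,1-3/p)$. The crossings persist and no new intersections appear.
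\end{lemma}

\begin{proof}
G\"o\ss wein, Menzel and Pluda \cite{GMP} proved that a network of class $W^{2-2/p}_p$ with angles of $120$ degrees starts a solution of $\pat\gamma=\partial_x^2\gamma/|\partial_x\gamma|^2$ in $W^{1,2}_p$, which keeps these angles and is smooth for $t>0$. For components without junctions this is classical. By the Sobolev embedding, the solution lies in the parabolic H\"older class $C^{1+\alpha}$ up to $t=0$.

Rescale to unit size a backward parabolic cylinder of radius $\sqrt t/2$ around any point at time $t$. The rescaled solution differs by $O(t^{\alpha/2})$ in $C^{1+\alpha}$ from a static one, namely a linearly parametrized line, half-line or regular triod. We apply the local Schauder estimates \cite{So} to the difference. The complementing condition is checked in \cite{BR,GMP}, and the quadratic remainders are absorbed because the difference is small. All derivatives of the difference are then $O(t^{\alpha/2})$ on a smaller cylinder. Scaling back gives \eqref{eq:smoothing}.

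The last assertion follows from transversality and continuity in $C^1$.
\end{proof}

We cut the curves again at the crossings and place the collapsed edges at the moving nodes. This gives a family of networks on $G$, which is a smooth flow as long as the slacks are positive. The next statement is thus immediate.

\begin{corollary}[Vanishing triangles]\label{cor:triangle}
Let a smooth flow of regular networks converge in $H^1$, as $t\uparrow T$, to a weakly regular network without crossings. Assume that the non-collapsed curves of the limit are of class $W^{2-2/p}_p$ for some $p>3$. Then the flow, continued by the network flow of the limit, is piecewise smooth on some $[0,T']$ with $T'>T$, and Theorem~\ref{thm:general} applies to it.
\end{corollary}

\subsection{Collapse of a curve}
At a Type-0 singularity the slack is zero. We have to show that it becomes positive, and to find its rate of growth.

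\begin{proposition}\label{prop:slack}
Consider a Type-0 singularity at time $0$, and continue the flow by Lemma~\ref{lem:restart}. Let $\ell(t)$ be the length of a vanishing curve. Then $w\coloneqq-\lim_{t\uparrow0}\dot\ell(t)$ exists. At the corresponding crossing, $\mu=1-|u_1+u_2|$ satisfies
\[
\mu(t)=\frac{3w}{2\sqrt\pi}\,t^{1/2}+O(t^{3/4}),\qquad\dot\mu(t)=\frac{3w}{4\sqrt\pi}\,t^{-1/2}+O(t^{-5/12})\qquad\text{as }t\downarrow0 .
\]
\end{proposition}

\begin{proof}
The joined network at time $0$ is of class $W^{2,\infty}$. So \eqref{eq:smoothing} holds with $\alpha=5/6$.

Let $p_+(t)$ and $p_-(t)$ be the ends of the vanishing curve. They coincide for $t\ge0$. Let the curves $1,2$ leave $p_+$ and the curves $3,4$ leave $p_-$. Parametrize them by arclength $s\in[0,s_0]$ from these points, and let $\theta^j(t,s)$ be their tangent angles. After a rotation and a relabeling, $\theta^1,\dots,\theta^4$ take at $(0,0)$ the values $\frac\pi3,-\frac\pi3,\frac{4\pi}3,\frac{2\pi}3$. Set
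\[
f\coloneqq\theta^1-\theta^2+\theta^3-\theta^4-\frac{4\pi}3 .
\]
In this parametrization,
\[
\pat\theta^j=\pas^2\theta^j+\lambda^jk^j,\qquad\lambda^j(t,s)=\ip{\dot p_\pm,\tau^j(t,0)}+\int_0^s(k^j)^2 ,
\]
and $|\dot p_\pm|\le C\|k\|_\infty$. Therefore
\begin{equation}\label{eq:heat}
|\pat f-\pas^2f|\le C\quad\text{for }t<0,\qquad|\pat f-\pas^2f|\le Ct^{-1/4}\quad\text{for }t>0 .
\end{equation}

\emph{Before the collapse}, the angle condition gives $f(t,0)=0$. By \eqref{eq:heat} and the boundary $L^p$ estimates for the heat equation, $\pas f$ is continuous up to $t=0$ near $s=0$, and uniformly $\frac12$-H\"older in $s$.

Let $\tau^0$ be the tangent of the vanishing curve, oriented from $p_-$ to $p_+$. At the two junctions, $\nu^1-\nu^2=-\sqrt3\,\tau^0(p_+)$ and $\nu^3-\nu^4=\sqrt3\,\tau^0(p_-)$. Since $k^j=\ip{\dot p_\pm,\nu^j}$ there,
\[
\pas f(t,0)=-\sqrt3\,\big(\ip{\dot p_+,\tau^0(p_+)}-\ip{\dot p_-,\tau^0(p_-)}\big)=-\sqrt3\,\dot\ell(t)+O(\ell(t)).
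\]
Thus $w$ exists, and
\begin{equation}\label{eq:datum}
f(0,s)=\sqrt3\,w\,s+O(s^{3/2}).
\end{equation}

\emph{After the collapse}, the curves $1$ and $3$ join smoothly, with opposite orientations, and so do $2$ and $4$. Hence $\pas f(t,0)=0$. We extend $f$ evenly in $s$, multiply it by a fixed cutoff, and apply Duhamel's formula. By \eqref{eq:heat} and \eqref{eq:datum},
\[
f(t,0)=\sqrt3\,w\int_\R|s|\,\frac{e^{-s^2/4t}}{\sqrt{4\pi t}}\,ds+O(t^{3/4})=2\sqrt3\,w\sqrt{t/\pi}+O(t^{3/4}).
\]
The angle between $u_1$ and $u_2$ is $\frac{2\pi}3+\frac12f(t,0)$. So $\mu=1-2\cos\big(\frac\pi3+\frac14f(t,0)\big)$, which gives the first expansion.

The second time derivative of $\mu$ is a polynomial in the values of $k,\dots,\pas^3k$ at the crossing, with bounded coefficients. It is homogeneous of weight four, where $\pas^lk$ has weight $l+1$. By \eqref{eq:smoothing}, $|\ddot\mu|\le Ct^{\alpha/2-2}=Ct^{-19/12}$. With $h=t^{7/6}$, we obtain
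\[
\dot\mu(t)=\frac{\mu(t+h)-\mu(t)}h+O(h\,t^{-19/12})=\frac{3w}{4\sqrt\pi}\,t^{-1/2}+O(t^{-5/12}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
By Proposition~\ref{prop:slack}, the upper limit in \eqref{eq:speed} equals $w$, so $w>0$ at each crossing. Hence the slacks are positive on some interval $(T,T']$, and
\[
\lim_{t\downarrow T}(t-T)\frac{\dot\mu}\mu=\frac12<\frac56 .
\]
Together with Lemma~\ref{lem:restart}, this shows that the continued flow is piecewise smooth with $\alpha=5/6$. Theorem~\ref{thm:general} gives the convergence of $\De$ and of the energies. It also gives $\Delta(\gamma_\eps(t_\eps),\Gamma_t)\to0$ whenever $t_\eps\to t$. This implies the uniform convergence of each curve in the Hausdorff distance.
\end{proof}

\subsection{An example}
Consider a tree with five edges and endpoints $(\pm X,\pm1)$, where $0<X<1/\sqrt3$. Assume that it is symmetric about both axes and that its middle edge is horizontal. In the first quadrant, its outer edge is a graph $x=g(t,y)$ with
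\[
\pat g=\frac{\partial_y^2g}{1+(\partial_yg)^2},\qquad\partial_yg(t,0)=\frac1{\sqrt3},\qquad g(t,1)=X .
\]
Take a smooth, positive, concave initial datum that is affine near both ends. By the maximum principle and Hopf's lemma, $g$ stays concave and $\pat g(t,0)<0$ for $t>0$. The solution of this scalar problem converges to an affine function whose value at $y=0$ is $X-1/\sqrt3<0$. So the middle edge, of length $2g(t,0)$, collapses at a finite time $T$ with nonzero speed.

After $T$, the limit flow solves the same equation with $g(t,0)=0$. Concavity persists, and $X\le\partial_yg(t,0)<1/\sqrt3$. Hence the slack is positive for all $t>T$, and Theorem~\ref{thm:general} applies on every bounded time interval. The flows of Theorem~\ref{thm:global} therefore converge for all $t\ge0$. Their limit tends, as $t\to\infty$, to the two diagonals of the rectangle.

\end{document}
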